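\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb}

\title{A short proof of the degeneration theorem for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}

\newcommand{\lra}{\longrightarrow}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ud}{{\underline d}}
\newcommand{\Scomp}{\mathit{comproj}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Jensen, Su and Zimmermann characterized degenerations in the bounded
derived category of a finite dimensional algebra by distinguished triangles
$N\to M\oplus Z\to Z\to N[1]$. We give a short, self-contained proof of
their theorem. A degeneration from $M$ to $N$ provides a lattice $L$ in
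$M\otimes R$, for a discrete valuation ring $R$ with uniformizer $t$, and
the triangle is read off from the inclusions
$tL\subseteq L\subseteq M\otimes R$.
\end{abstract}

\maketitle

\section*{Introduction}

A module $M$ over a finite dimensional algebra degenerates to a module $N$
when $N$ lies in the closure of the orbit of $M$ in the variety of modules.
This geometric condition has an algebraic form, namely the existence of an
exact sequence
$$0\lra N\lra M\oplus Z\lra Z\lra 0 .$$
That such a sequence is sufficient is due to Riedtmann \cite{Riedtmann}, and
that it is necessary is due to Zwara \cite{Zwara}.

Jensen, Su and Zimmermann \cite{JSZ} carried this over to derived
categories. They introduced a space $\Scomp^\ud$ of right bounded complexes
of projective modules, whose terms are prescribed by a dimension array
$\ud$. Orbit closure in this space defines a relation $M\leq_{top}N$, and
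the existence of a distinguished triangle
$$N\lra M\oplus Z\lra Z\lra N[1]$$
defines a relation $M\leq_\Delta N$. Our aim is a simpler proof of their
main result.

\begin{MainTheorem}[Jensen, Su, Zimmermann]
Let $k$ be an algebraically closed field and $A$ a finite dimensional
$k$-algebra. Any two objects $M,N$ of $D^b(A)$ have representatives in a
common space $\Scomp^\ud$. For every such $\ud$ and every choice of
representatives,
$$M\leq_\Delta N\iff M\leq_{top}N .$$
\end{MainTheorem}

The hard part is to find $Z$. One starts from a family $Y$ over a discrete
valuation ring $R$ with uniformizer $t$, whose special fibre is $N$ and whose
generic fibre is that of $M\otimes_kR$. Two ways to continue appear in the
literature. The proof in \cite{JSZ}, like Marquardt's recent treatment of
bounded complexes \cite{Marquardt}, follows Zwara: one chooses a $k$-basis of
$R$ and a succession of complements, in order to show that
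$Y/t^{h+1}Y\cong M\oplus Y/t^hY$ for large $h$. Jensen, Madsen and Su
\cite[Theorem 5.2]{JMS}, for $A_\infty$-modules, and Saor\'\i n and
Zimmermann \cite[Section 3.1]{SZ}, in an axiomatic setting, build instead on
work of Yoshino \cite{Yoshino} and take for $Z$ the cone of a map
$M\otimes_kR\to Y$. They prove that this map splits once the action of $R$ is
forgotten, and then use the octahedral axiom to reach a triangle of the
opposite shape, $Z\to M\oplus Z\to N\to Z[1]$.

Our argument is a mirror image of the second one, to which the idea of
taking $Z$ to be the difference between the two families belongs. We embed
$Y$ in $M\otimes_kR$ and let $Z$ be the quotient. In this direction the only
splitting needed is $R=k\oplus tR$, and the exact sequence appears at once, in
the required shape (Lemma~\ref{key}).

The other steps become shorter as well. One canonical truncation replaces the
splicing of resolutions and the horseshoe lemma in \cite{JSZ}. Riedtmann's
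family is obtained by conjugating with one explicit matrix. Minimal complexes
and group schemes are not used. We quote no result from the papers above.
Beyond elementary module theory and homological algebra, we need only that
projective space is complete and that two points of an irreducible variety
can be joined by a curve.

Section~\ref{basics} contains the definitions and two lemmas on complexes.
The two implications are proved in Sections~\ref{algtotop}
and~\ref{toptoalg}. Section~\ref{consequences} records a by-product for
bounded complexes.

\section{Definitions and elementary facts}
\label{basics}

Throughout, $k$ and $A$ are as in the theorem. Modules are finite dimensional
$A$-modules, except for the lattices over $R$ in Section~\ref{toptoalg}. Maps
are composed from right to left. A complex $X$ has differentials
$\partial_i:X_i\to X_{i-1}$ and is always right bounded, that is, $X_i=0$ for
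$i\ll0$. Its shift has terms $X[1]_i=X_{i-1}$. The derived category $D^-(A)$
of these complexes is equivalent to the homotopy category of complexes of
projective modules, and $D^b(A)$ consists of the objects with bounded
homology. We write $M\leq_\Delta N$ if $D^-(A)$ contains a distinguished
triangle $N\to M\oplus Z\to Z\to N[1]$.

We recall the space defined in \cite{JSZ}. Let $P_1,\dots,P_l$ represent the
indecomposable projective modules. A \emph{dimension array} is a sequence
$\ud=(d_i)_{i\in\Z}$ in $\N^l$ with $d_i=0$ for $i\ll0$. It determines a
graded module $Q$ with $Q_i=\bigoplus_jP_j^{d_i^j}$, and $\Scomp^\ud$ is the
set of complexes with underlying graded module $Q$. The group
$G=\prod_i\Aut_A(Q_i)$ acts by conjugating the differential, so its orbits
are the isomorphism classes of such complexes.

If $\ud$ is bounded, meaning that $Q$ is finite dimensional, then
$\Scomp^\ud$ is an affine variety with its Zariski topology. In general, let
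$\pi_n$ be the truncation which replaces all terms of degree greater than $n$
by zero. It maps $\Scomp^\ud$ to one of these varieties, and $\Scomp^\ud$
carries the coarsest topology for which all $\pi_n$ are continuous. We write
$M\leq_{top}N$ if $N\in\overline{G\cdot M}$. The sets $\pi_n^{-1}(U)$ with $U$
open form a basis of the topology, and $\pi_n$ maps the orbit of $M$ onto the
orbit of $\pi_nM$. Therefore
\begin{equation}\label{trunc}
M\leq_{top}N\iff \pi_nM\leq_{top}\pi_nN\ \text{ for all }n .
\end{equation}

The next two statements are Lemmas 2 and 1 of \cite{JSZ}. For the first we
write their construction in closed form. For the second we give a different
proof.

\begin{Lemma}\label{common}
Any two complexes $M,N$ of projective modules are homotopy equivalent to
complexes in a common space $\Scomp^\ud$.
\end{Lemma}

\begin{proof}
The sums $U=N\oplus M[1]\oplus N[2]\oplus\cdots$ and
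$V=M\oplus N[1]\oplus M[2]\oplus\cdots$ are finite in each degree, and satisfy
$V=M\oplus U[1]$ and $U=N\oplus V[1]$. So $M\oplus\cone(1_U)$ and
$N\oplus\cone(1_V)$ both have underlying graded module $U\oplus V$. The two
cones are contractible.
\end{proof}

\begin{Lemma}\label{strict}
Let $X,Y$ be complexes of projective modules with $X_i\cong Y_i$ for all $i$.
If they are isomorphic in $D^-(A)$, then they are isomorphic as complexes.
\end{Lemma}

\begin{proof}
We use a standard fact: if $a:P\to C$ and $b:P'\to C$ are epimorphisms from
isomorphic projective modules, then $a=bu$ for an isomorphism $u$. Indeed,
each of $a,b$ is the direct sum of a projective cover of $C$ and a zero map,
and the sources of the two zero maps are isomorphic by the Krull--Schmidt
theorem.

Choose a quasi-isomorphism $f:X\to Y$. Suppose that $f_j$ is invertible for
all $j<i$, as is the case for $i\ll0$. The five lemma, applied to
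$$0\lra H_i(X)\lra X_i/\partial X_{i+1}\lra\ker\partial_{i-1}\lra H_{i-1}(X)$$
and the same sequence for $Y$, shows that $f_i$ induces an isomorphism
$X_i/\partial X_{i+1}\cong Y_i/\partial Y_{i+1}$. So if
$p:Y_i\to Y_i/\partial Y_{i+1}$ is the projection, then $pf_i$ is onto, and
$pf_i=pu$ for an isomorphism $u:X_i\to Y_i$. As $X_i$ is projective,
$u-f_i=\partial h$ for some $h:X_i\to Y_{i+1}$. Replacing $f$ by the homotopic
map $f+\partial h+h\partial$ makes $f_i$ invertible and changes only $f_i$ and
$f_{i+1}$. Continue with $i+1,i+2,\dots$. Each component changes at most
twice, and the limit is an isomorphism of complexes.
\end{proof}

\section{A triangle implies a degeneration}
\label{algtotop}

As in \cite{JSZ}, we turn the triangle into an exact sequence and then use
Riedtmann's device \cite{Riedtmann} of adding a scalar to the endomorphism
of $Z$.

\begin{Theorem}\label{first}
Let $\ud$ be any dimension array and let $M,N\in\Scomp^\ud$. If
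$M\leq_\Delta N$, then $M\leq_{top}N$.
\end{Theorem}

\begin{proof}
In the given triangle we may take $Z$ to be a complex of projective modules
and $w:Z\to N[1]$ to be a chain map. The complex $W=\cone(w)[-1]$ lies in an
exact sequence $0\to N\to W\to Z\to0$. It is isomorphic to $M\oplus Z$ in
$D^-(A)$, and $W_i\cong N_i\oplus Z_i=M_i\oplus Z_i$. So Lemma~\ref{strict}
yields an exact sequence of complexes
$$0\lra N\lra M\oplus Z\xrightarrow{\ f=(\psi,\beta)\ }Z\lra0 .$$
Since $\pi_n$ is exact, (\ref{trunc}) allows us to assume that $M$, $N$ and
$Z$ are bounded. We identify $N$ with $\ker f$.

Let $q:M\oplus Z\to Z$ be the projection. As $Z$ has projective terms, $f$ has
a section $s$ as a map of graded $A$-modules. For $t\in k$ put
$$u_t=1+t\,sq,\qquad\text{so that}\qquad fu_t=f+tq=(\psi,\beta+t).$$
The set $T$ of those $t$ for which $u_t$ is invertible is cofinite in $k$ and
contains $0$. For $t\in T$, the map $u_t$ carries the subcomplex
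$K_t=\ker(\psi,\beta+t)$ of $M\oplus Z$ onto the graded module $\ker f=Q$.
Transporting the differential of $K_t$ gives a morphism of varieties
$$T\lra\Scomp^\ud,\qquad
t\longmapsto N_t=\bigl(Q,\ u_t\,\partial^{M\oplus Z}\,u_t^{-1}|_Q\bigr),$$
with $N_t\cong K_t$ and $N_0=N$. For all but finitely many $t$ the map
$\beta+t$ is invertible. Then $K_t$ is the graph of the chain map
$-(\beta+t)^{-1}\psi:M\to Z$, so $N_t\in G\cdot M$. These $t$ are dense in
$T$, and hence $N\in\overline{G\cdot M}$.
\end{proof}

\section{A degeneration implies a triangle}
\label{toptoalg}

We use the following textbook fact. \emph{Any two points of an irreducible
variety over $k$ lie in the image of a morphism from a smooth irreducible
curve.} To obtain it, normalize the curve given by
\cite[Chapter II, \S6, Lemma]{Mumford}; if the variety is a point, take a
constant map.

The first lemma is a form of the valuative description of orbit closures due
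to Grunewald and O'Halloran \cite{GH}. We prove it by the usual graph closure
argument. For a $k$-algebra $R$ we write $M_R=M\otimes_kR$.

\begin{Lemma}\label{lattice}
Let $\ud$ be bounded and let $M\leq_{top}N$ in $\Scomp^\ud$. There are a
discrete valuation $k$-algebra $R$, with uniformizer $t$ and residue field
$k$, and a subcomplex $L\subseteq M_R$ of $A\otimes_kR$-modules, such that
$M_R/L$ is finite dimensional over $k$ and $L/tL\cong N$.
\end{Lemma}

\begin{proof}
We may assume $Q\neq0$. The group $G$ is the open subset $\det\neq0$ of the
vector space $E=\prod_i\End_A(Q_i)$, so it is irreducible. Let
$\Gamma\subseteq{\mathbb P}(E)\times\Scomp^\ud$ be the closure of
$$\{([g],\,g^{-1}\partial^Mg)\mid g\in G\}.$$
Then $\Gamma$ is irreducible, and all its points $([g],\delta)$ satisfy
$g\delta=\partial^Mg$. As ${\mathbb P}(E)$ is complete, the image of $\Gamma$
in $\Scomp^\ud$ is closed. It contains $G\cdot M$, and therefore $N$. Choose a
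smooth irreducible curve $C$ and a morphism $C\to\Gamma$ which takes the value
$([1],\partial^M)$ and sends some point $c$ to a point over $N$.

Let $R$ be the local ring of $C$ at $c$. Near $c$ the morphism is given by an
element $g\in E\otimes_kR$ and an $A\otimes_kR$-linear differential $\delta$
on $Q_R$, with
$$g\delta=\partial^Mg\qquad\text{and}\qquad\delta\equiv\partial^N\pmod t .$$
Moreover $\det g\neq0$ in $R$, because the open condition $\det\neq0$ holds at
one point of $C$, hence on a dense subset. So $g:(Q_R,\delta)\to M_R$ is an
injective chain map, and its image $L$ satisfies $L/tL\cong N$. Finally $L$
contains $(\det g)M_R$, which has finite codimension in $M_R$.
\end{proof}

The next lemma is the central step.

\begin{Lemma}\label{key}
With $R$ and $L$ as in Lemma~\ref{lattice}, put $Z=M_R/L$. There is an exact
sequence of complexes of $A$-modules $0\to N\to M\oplus Z\to Z\to0$.
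\end{Lemma}

\begin{proof}
The inclusions $tL\subseteq L\subseteq M_R$ give an exact sequence
$$0\lra L/tL\lra M_R/tL\lra M_R/L\lra0,$$
whose outer terms are $N$ and $Z$. From $R=k\oplus tR$ we get
$M_R=M\oplus tM_R$ as complexes of $A$-modules, and $tL$ lies in the second
summand. Since multiplication by $t$ is injective on $M_R$,
\[
M_R/tL=M\oplus(tM_R/tL)\cong M\oplus Z.\qedhere
\]
\end{proof}

\begin{Theorem}\label{second}
Let $\ud$ be any dimension array and let $M,N\in\Scomp^\ud$ have bounded
homology. If $M\leq_{top}N$, then $M\leq_\Delta N$, with a triangle in
$D^b(A)$.
\end{Theorem}

\begin{proof}
Choose $n$ with $H_i(M)=H_i(N)=0$ for all $i\geq n$. By (\ref{trunc}) and
Lemmas~\ref{lattice} and~\ref{key}, there is an exact sequence of finite
dimensional complexes
$$0\lra\pi_{n+1}N\lra\pi_{n+1}M\oplus Z\lra Z\lra0 .$$
Apply the canonical truncation
$$\tau X=(\cdots\lra0\lra X_n/\partial X_{n+1}\lra X_{n-1}\lra X_{n-2}
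\lra\cdots).$$
This functor is additive and right exact, and $\tau\pi_{n+1}=\tau$. So
$$\tau N\lra\tau M\oplus\tau Z\lra\tau Z\lra0$$
is exact. Nothing has changed below degree $n$, so the kernel of the first map
is a subcomplex of $\tau N$ concentrated in degree $n$. It consists of cycles,
and thus lies in $H_n(N)=0$. Hence we have a short exact sequence. By the
choice of $n$, the natural maps $M\to\tau M$ and $N\to\tau N$ are
quasi-isomorphisms, and we obtain a distinguished triangle
\[
N\lra M\oplus\tau Z\lra\tau Z\lra N[1].\qedhere
\]
\end{proof}

The theorem of the introduction now follows. Lemma~\ref{common}, applied to
projective resolutions of $M$ and $N$, provides $\ud$, and
Theorems~\ref{first} and~\ref{second} give the two implications.

\section{A consequence for bounded complexes}
\label{consequences}

We did not need to know that the complex $Z$ of Lemma~\ref{key} has projective
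terms, but it does. This gives the following part of Marquardt's theorem
\cite[Section 2.2]{Marquardt}, without the approximation of $Z$ by a complex
of projective modules which is used there.

\begin{Cor}
Let $\ud$ be bounded and let $M,N\in\Scomp^\ud$. Then $M\leq_{top}N$ if and
only if there is an exact sequence $0\to N\to M\oplus Z\to Z\to0$, where $Z$
is a complex of projective modules with $Z_i=0$ whenever $d_i=0$.
\end{Cor}

\begin{proof}
The condition is sufficient by Theorem~\ref{first}. Conversely, take the
sequence of Lemma~\ref{key}. Clearly $Z_i=0$ if $d_i=0$. The component
$Z\to Z$ of the second map is multiplication by $t$, which is nilpotent
because $Z$ has finite length over $R$. As $M_i$ and $N_i$ are projective,
every module $X$ gives an exact sequence
$$\Ext^1_A(Z_i,X)\stackrel{t}{\lra}\Ext^1_A(Z_i,X)\lra\Ext^1_A(N_i,X)=0 .$$
So $t$ is both surjective and nilpotent on $\Ext^1_A(Z_i,X)$. This space
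therefore vanishes for all $X$, and $Z_i$ is projective.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GH}
F. Grunewald and J. O'Halloran,
\emph{A characterization of orbit closure and applications},
J. Algebra \textbf{116} (1988), 163--175.

\bibitem{JMS}
B. T. Jensen, D. Madsen and X. Su,
\emph{Degeneration of A-infinity modules},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4125--4142; arXiv:0705.3948.

\bibitem{JSZ}
B. T. Jensen, X. Su and A. Zimmermann,
\emph{Degenerations for derived categories},
J. Pure Appl. Algebra \textbf{198} (2005), 281--295; arXiv:math/0409570.

\bibitem{Marquardt}
J. Marquardt,
\emph{Degenerations of chain complexes},
preprint (2026), arXiv:2609.28051.

\bibitem{Mumford}
D. Mumford,
\emph{Abelian Varieties},
Oxford University Press, 1970.

\bibitem{Riedtmann}
Ch. Riedtmann,
\emph{Degenerations for representations of quivers with relations},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 275--301.

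\bibitem{SZ}
M. Saor\'\i n and A. Zimmermann,
\emph{An axiomatic approach for degenerations in triangulated categories},
Appl. Categ. Structures \textbf{24} (2016), 385--405; arXiv:1506.02878.

\bibitem{Yoshino}
Y. Yoshino,
\emph{On degenerations of modules},
J. Algebra \textbf{278} (2004), 217--226.

\bibitem{Zwara}
G. Zwara,
\emph{Degenerations of finite-dimensional modules are given by extensions},
Compositio Math. \textbf{121} (2000), 205--218.

\end{thebibliography}

\end{document}
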